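\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sL{{\mathcal L}}
\def\eps{\varepsilon}

\title{\Large\bf A short proof of the global uniform boundary Harnack principle with explicit decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study subordinate Brownian motions whose Laplace exponents satisfy weak scaling conditions at zero and at infinity. For these processes Kim, Song and Vondra\v{c}ek proved a boundary Harnack principle with explicit decay rate, uniform over all scales, in open sets with interior and exterior tangent balls. We give a short, self-contained proof of their theorem. The decay rate is found by moving a sphere in small steps and adding up the changes in the integral of the mean exit time. The proof needs no fluctuation theory, no harmonic function of the half-space, no barrier, no heat kernel or Green function estimate, and no previously known Harnack or boundary Harnack inequality.
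\end{abstract}

\section{Introduction}

A boundary Harnack principle says that nonnegative harmonic functions which vanish on the same piece of the boundary decay there at the same rate. In the potential theory of discontinuous L\'evy processes one also wants to know this rate, because it enters the sharp estimates of Green functions and Dirichlet heat kernels. For stable processes it can be read off from explicit formulas. For the processes considered here such formulas are not available.

Let $\phi$ be the Laplace exponent of a subordinator. Let $X$ be the corresponding subordinate Brownian motion in $\R^d$, $d\ge1$, that is, the L\'evy process with characteristic exponent $\phi(|\xi|^2)$. We impose the two scaling conditions of \cite{KSV}.

\medskip\noindent
{\bf (H1):} For some $0<\delta_1\le\delta_2<1$ and $a_1,a_2>0$,
$$
a_1(R/r)^{\delta_1}\le \phi(R)/\phi(r)\le a_2(R/r)^{\delta_2},\qquad 1\le r\le R .
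$$
{\bf (H2):} For some $0<\delta_3\le\delta_4<1$ and $a_3,a_4>0$,
$$
a_3(R/r)^{\delta_3}\le \phi(R)/\phi(r)\le a_4(R/r)^{\delta_4},\qquad 0<r\le R\le 1 .
$$

Put $\Phi(r):=1/\phi(r^{-2})$. Let $D$ satisfy the interior and exterior ball conditions with radius $R$, and let $Q\in\partial D$ and $r\le R$. Suppose that $u\ge0$ is harmonic in $D\cap B(Q,r)$ and vanishes continuously on $D^c\cap B(Q,r)$. The main theorem of Kim, Song and Vondra\v{c}ek \cite[Theorem 4.7]{KSV} states that, if $\phi$ is a complete Bernstein function, then
\begin{equation}\label{e:main}
\frac{u(x)}{\sqrt{\Phi(\delta_D(x))}}\le c\,\frac{u(y)}{\sqrt{\Phi(\delta_D(y))}},\qquad x,y\in D\cap B(Q,r/2),
\end{equation}
where $\delta_D$ is the distance to $D^c$ and $c$ depends only on $\phi$ and $d$.

The proof in \cite{KSV} has two parts. The first is a boundary Harnack principle without a rate, which rests on \cite{KSV12} and on the parabolic Harnack inequality of \cite{CK}. The second identifies the rate. It starts from the renewal function $V$ of the ladder height process of one coordinate of $X$. By a theorem of Silverstein \cite{Sil}, $V(x_d^+)$ is harmonic in the half-space, and by Wiener--Hopf theory $V$ is comparable to $\sqrt\Phi$. The generator is then estimated on a truncation of $V(\delta_D)$, which serves as a barrier.

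Both parts have since been reworked. For the first, see \cite{BKuK,GK,CC} and the short argument of Ros-Oton and Serra \cite{RS} for stable-like kernels. For the second, the closest work is that of Bogdan, Grzywny and Ryznar \cite{BGR}. They build barriers from $V$ for balls and their complements, and obtain exit time estimates and decay rates for a large class of unimodal processes. For operators of a fixed order, not necessarily isotropic, Ros-Oton and Weidner \cite{RW} construct the half-line solution from a one-phase free boundary problem and reach curved boundaries by blow-up. Grube and Ros-Oton \cite{GR} take the one-dimensional estimates from fluctuation theory and use a dyadic approximation of the boundary. These papers cover situations that we do not. Each of them, however, first solves a problem on the half-line and then controls the error caused by the curved boundary.

We need neither step. Consider the torsional rigidity $T(U):=\int_U\E_x\tau_U\,dx$, where $\tau_U$ is the exit time from $U$. Let $U$ be a ball or an annulus of unit size, and let $s$ be the mean exit time at distance $\delta$ from a boundary sphere. By the symmetry of the Green operator, moving that sphere by $\delta$ changes $T(U)$ by about $\delta s^2/\Phi(\delta)$. About $1/\delta$ such moves change $T(U)$ by about $1$. Hence $s^2$ must be comparable to $\Phi(\delta)$. Proposition \ref{p:key} makes this precise, using only inclusions of balls.

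The formula for the change of $T$ (Lemma \ref{l:var}) is a finite-difference relative of the Hadamard formula, which was proved for the fractional Laplacian in \cite{DG,DFW}. There the boundary behavior is an input. That an energy balance can determine the boundary exponent is also the idea behind the free boundary problem in \cite{RW}. As far as we know, the derivation of the rate by summing over shells is new.

In Section 2 we estimate the L\'evy density. In Section 3 we show that a harmonic function vanishing on part of the boundary is comparable to a multiple of the mean exit time. The results of these two sections are known. We prove them in full, so that no part of the work is left to a citation. Section 4 contains the shell argument and the proof of \eqref{e:main}, see Theorem \ref{t:main}. Apart from general properties of L\'evy processes, we quote only the three classical formulas \eqref{e:dynkin}--\eqref{e:sym}. We do not assume that $\phi$ is a complete Bernstein function.

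We write $B(x,r)$ for the open ball, $B_r:=B(0,r)$ and $B_0:=\emptyset$. The Lebesgue measure of $A$ is $|A|$, and $a\wedge b$, $a\vee b$ are the minimum and the maximum. All functions are measurable. The notation $f\lesssim g$ means $f\le cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. Here and throughout, \emph{constants depend only on $d$ and on the numbers $\alpha,\beta,\kappa$ in \eqref{e:sc} below}.

\section{Scaling conditions and the L\'evy density}

Let $\alpha:=2(\delta_1\wedge\delta_3)$ and $\beta:=2(\delta_2\vee\delta_4)$, so that $0<\alpha\le\beta<2$. The function $\Phi$ is increasing, and {\bf (H1)}--{\bf (H2)} give $\kappa\ge1$ such that
\begin{equation}\label{e:sc}
\kappa^{-1}(R/r)^{\alpha}\le \Phi(R)/\Phi(r)\le \kappa\,(R/r)^{\beta},\qquad 0<r\le R<\infty .
\end{equation}
(If $r<1<R$, multiply the bounds for $\Phi(R)/\Phi(1)$ and $\Phi(1)/\Phi(r)$.) Integrating the powers in \eqref{e:sc}, we get for $\gamma\in\{1/2,1\}$ and $r>0$
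\begin{equation}\label{e:int}
\int_0^r\frac{t^{2\gamma-1}}{\Phi(t)^{\gamma}}\,dt\lesssim\frac{r^{2\gamma}}{\Phi(r)^{\gamma}},
\qquad
\int_r^\infty\frac{dt}{t\,\Phi(t)^{\gamma}}\asymp\frac1{\Phi(r)^{\gamma}} .
\end{equation}
By \eqref{e:sc} the subordinator has no drift and no killing. If $\mu$ is its L\'evy measure, then
\begin{equation}\label{e:LK}
\phi(|\xi|^2)=\int_{\R^d}(1-\cos(\xi\cdot z))J(z)\,dz,
\end{equation}
where $J(z)=j(|z|)$ and $j(r)=\int_0^\infty(4\pi t)^{-d/2}e^{-r^2/(4t)}\mu(dt)$. In particular $j$ is decreasing. The next lemma is \cite[Theorem 3.4(a)]{KSV}. As in \cite{BGR14}, it can be derived from \eqref{e:LK} and monotonicity alone.

\begin{lemma}\label{l:j}
For all $r>0$ we have $j(r)\asymp r^{-d}\Phi(r)^{-1}$. Consequently,
\begin{equation}\label{e:tail}
\int_{|z|>r}J(z)\,dz\asymp\int_{\R^d}\Big(1\wedge\frac{|z|^2}{r^2}\Big)J(z)\,dz\asymp\frac1{\Phi(r)} .
\end{equation}
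\end{lemma}

\begin{proof}
Take $|\xi|=1/r$ in \eqref{e:LK}. Integrating only over $B_r$ gives $1/\Phi(r)\gtrsim r^dj(r)$, which is the upper bound. Now let $\eps\in(0,1)$. By the upper bound, \eqref{e:int} and \eqref{e:sc},
\begin{align*}
\frac1{\Phi(r)}&\le\int_{|z|<\eps r}\frac{|z|^2}{r^2}J(z)\,dz+2\int_{|z|>r/\eps}J(z)\,dz+2j(\eps r)|B_{r/\eps}|\\
&\le c\,\frac{\eps^{2-\beta}+\eps^\alpha}{\Phi(r)}+2j(\eps r)|B_{r/\eps}| .
\end{align*}
Fix $\eps$ with $c(\eps^{2-\beta}+\eps^\alpha)\le1/2$ and replace $r$ by $r/\eps$. This gives the lower bound. Then \eqref{e:tail} follows from \eqref{e:int}.
\end{proof}

For $a>0$, the process $(a^{-1}X_{\Phi(a)t})_{t\ge0}$ is again a subordinate Brownian motion, with $\Phi(a\,\cdot)/\Phi(a)$ in the role of $\Phi$. This function satisfies \eqref{e:sc} with the same $\alpha,\beta,\kappa$. So a change of the unit of length does not affect our constants, and we refer to this as \emph{scaling}. Until Theorem \ref{t:main} we assume that $\Phi(1)=1$.

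\section{Exit times and harmonic functions}

For a bounded open set $U$ let $\tau_U:=\inf\{t\ge0:X_t\notin U\}$ and
$$
s_U(x):=\E_x\tau_U,\qquad G_Uf(x):=\E_x\int_0^{\tau_U}f(X_t)\,dt .
$$
The function $s_U$ vanishes off $U$ and increases with $U$. The value $s_U(x)$ does not change when the same isometry is applied to $U$ and $x$. By the strong Markov property,
\begin{equation}\label{e:markov}
s_W(x)=s_U(x)+\E_x\big[s_W(X_{\tau_U})\big],\qquad U\subset W .
\end{equation}

We use three classical formulas. The first is Dynkin's formula: if $s_U(x)<\infty$ and $f\in C_c^\infty(\R^d)$, then
\begin{equation}\label{e:dynkin}
\E_xf(X_{\tau_U})-f(x)=G_U\sL f(x),
\end{equation}
where $\sL f(y)=\frac12\int(f(y+z)+f(y-z)-2f(y))J(z)\,dz$. The second is the Ikeda--Watanabe formula \cite{IW}: for $x\in U$,
\begin{equation}\label{e:IW}
\P_x(\tau_U<\infty,\ X_{\tau_U}\in dy)=G_U[J(\cdot-y)](x)\,dy\qquad\text{on }\R^d\setminus\overline U .
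\end{equation}
The third is the symmetry of $G_U$ (Hunt's switching identity, \cite[Chapter II]{Ber}):
\begin{equation}\label{e:sym}
\int_Ug\,G_Uf\,dx=\int_Uf\,G_Ug\,dx,\qquad f,g\ge0 .
\end{equation}

The following lemma and its proof are standard. Compare \cite{Pru} and \cite[Lemma 2.1]{BGR} for (a), and \cite{Bog} for (c).

\begin{lemma}\label{l:exit}
\begin{itemize}
\item[(a)] If $U$ is open and $x\in U\subset B(x,r)$, then
$$
\P_x\big(|X_{\tau_U}-x|\ge r\big)\lesssim s_U(x)/\Phi(r)\lesssim1 .
$$
In particular, $s_{B(x,r)}(x)\asymp\Phi(r)$.
\item[(b)] There is a constant $p\in(0,1)$ such that $\P_x\big(X_{\tau_{B(x,r)}}\in B(z,r)\big)\ge p$ whenever $|z-x|=3r$.
\item[(c)] If $B$ is a ball and $x\in B$, then $\P_x(X_{\tau_B}\in\partial B)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{e:IW} and \eqref{e:tail}, $1\ge s_U(x)\int_{|z|>2r}J(z)\,dz\gtrsim s_U(x)/\Phi(r)$. Fix $f\in C_c^\infty(B_1)$ with $0\le f\le1=f(0)$, and let $f_r(y):=f((y-x)/r)$. Taylor's formula and \eqref{e:tail} give $|\sL f_r|\lesssim1/\Phi(r)$. So by \eqref{e:dynkin},
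$$
\P_x\big(|X_{\tau_U}-x|\ge r\big)\le1-\E_xf_r(X_{\tau_U})\lesssim s_U(x)/\Phi(r).
$$

(b) By \eqref{e:IW}, the probability is at least $s_{B(x,r)}(x)\,j(5r)\,|B_r|\gtrsim1$.

(c) Let $q$ be the supremum of this probability over $x\in B$. Given $x\in B$, put $r=\delta_B(x)/2$. The exit position from $B(x,r)$ lies on $\partial B$ with probability $0$, by \eqref{e:IW}. It lies outside $\overline B$ with probability at least $p$, by (b). The strong Markov property gives $q\le(1-p)q$, so $q=0$.
\end{proof}

We measure the size of a function $u\ge0$ by
$$
\Lambda(u):=\int_{\R^d}u(y)w(y)\,dy,\qquad w(y):=j(1+|y|).
$$
For $z\in B_1$ and $0<\rho\le1$,
\begin{equation}\label{e:w}
w(y)\le J(z-y)\ \text{ for all }y\ne z,\qquad J(z-y)\lesssim j(\rho)w(y)\ \text{ if }|z-y|\ge\rho .
\end{equation}
The first inequality holds because $j$ is decreasing. For the second, if $|y|\le2$, then $w(y)\gtrsim1$. If $|y|>2$, then $|z-y|\ge(1+|y|)/3$, so $J(z-y)\lesssim w(y)$, while $j(\rho)\gtrsim1$.

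The weighted supremum in the next proof is a familiar device; see for example \cite[Theorem 5.1]{CS}.

\begin{lemma}\label{l:upper}
Let $U\subset B_{3/4}$ be open, and let $f\ge0$ be bounded and equal to zero on $B_{3/4}\setminus U$. Put $v(x):=\E_xf(X_{\tau_U})$, $x\in\R^d$. Then $v\lesssim\Lambda(v)\,s_U$ on $B_{5/8}$.
\end{lemma}

\begin{proof}
The function $v$ is bounded and vanishes on $B_{3/4}\setminus U$. Let $x\in U$ and $\rho>0$ satisfy $|x|+2\rho<3/4$. Put $U':=U\cap B(x,\rho)$ and $Y:=X_{\tau_{U'}}$. Then $v(x)=\E_xv(Y)$, and $v(Y)=0$ if $|Y-x|<\rho$. Using \eqref{e:IW} and \eqref{e:w} on the event $|Y-x|>2\rho$, we obtain
\begin{equation}\label{e:step}
v(x)\le\P_x\big(\rho\le|Y-x|\le2\rho\big)\sup_{|y-x|\le2\rho}v(y)+c\,s_{U'}(x)\,j(\rho)\,\Lambda(v).
\end{equation}
We apply this inequality twice.

On the event in \eqref{e:step} we have $\tau_{U'}=\tau_{B(x,\rho)}$, so its probability is at most $1-p$ by Lemma \ref{l:exit}(b). Also $s_{U'}(x)j(\rho)\lesssim\rho^{-d}$. Let $\ell(x):=3/4-|x|$ and $M:=\sup_{B_{3/4}}\ell^dv<\infty$. Take $\rho=\eps\ell(x)$ with $0<\eps<1/2$. Since $\ell(y)\ge(1-2\eps)\ell(x)$ for $|y-x|\le2\rho$, \eqref{e:step} gives
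$$
M\le(1-p)(1-2\eps)^{-d}M+c\,\eps^{-d}\Lambda(v).
$$
Fixing $\eps$ with $(1-p)(1-2\eps)^{-d}<1$, we get $M\lesssim\Lambda(v)$.

Now take $x\in U\cap B_{5/8}$ and $\rho=1/32$. The supremum in \eqref{e:step} is at most $16^dM\lesssim\Lambda(v)$. The probability is $\lesssim s_{U'}(x)\le s_U(x)$ by Lemma \ref{l:exit}(a). The lemma follows.
\end{proof}

A function $u:\R^d\to[0,\infty)$ is \emph{harmonic} in an open set $O$ if $u(x)=\E_xu(X_{\tau_U})$, $x\in U$, for each bounded open $U$ with $\overline U\subset O$. It \emph{vanishes continuously} on a set if it is zero and continuous at each point of that set. Factorizations like the following one go back to \cite{BKK}; see also \cite{KSV12,BKuK,GK,CC}.

\begin{thm}\label{t:fact}
Let $O\subset B_1$ be a nonempty open set. If $u\ge0$ is harmonic in $O$ and vanishes continuously on $B_1\setminus O$, then $\Lambda(u)<\infty$ and
$$
u(x)\asymp\Lambda(u)\,s_O(x),\qquad x\in O\cap B_{1/2}.
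$$
\end{thm}

\begin{proof}
Let $x\in O$, $0<\rho\le1$ and $O':=O\cap B(x,\rho)$. Choose open sets $U_n\ni x$ increasing to $O'$, with $\overline{U_n}\subset O'$. Harmonicity, \eqref{e:IW} and \eqref{e:w} give $u(x)\ge s_{U_n}(x)\int_{B(x,\rho)^c}uw\,dy$. Since $X$ is quasi-left-continuous, $s_{U_n}(x)\uparrow s_{O'}(x)$. By \eqref{e:markov} and Lemma \ref{l:exit}(a),
$$
s_O(x)\le s_{O'}(x)+\|s_O\|_\infty\,\P_x\big(|X_{\tau_{O'}}-x|\ge\rho\big)\lesssim s_{O'}(x)/\Phi(\rho).
$$
Therefore
\begin{equation}\label{e:lower}
u(x)\gtrsim\Phi(\rho)\,s_O(x)\int_{B(x,\rho)^c}u(y)w(y)\,dy .
\end{equation}
Applied to two disjoint balls centered in $O$, this shows that $\Lambda(u)<\infty$.

For the upper bound let $\eps>0$. The compact set $\overline{B_{3/4}}\setminus O$ has a closed neighborhood $N$ on which $u\le\eps$. The open set $U:=B_{3/4}\setminus N$ satisfies $\overline U\subset O$. Apply Lemma \ref{l:upper} to $f_n:=(u-\eps)^+\wedge n$. By harmonicity, the resulting functions $v_n$ satisfy $v_n\le u\le\eps+\lim_mv_m$ on $\R^d$. Hence $u\le\eps+c\Lambda(u)s_O$ on $B_{5/8}$. Letting $\eps\to0$, we get
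$$
u\lesssim\Lambda(u)\,s_O\lesssim\Lambda(u)\qquad\text{on }B_{5/8}.
$$

Since $w\lesssim1$, it follows that there is a constant $\rho\in(0,1/8]$ such that $\int_{B(x,\rho)}uw\,dy\le\Lambda(u)/2$ for all $x\in B_{1/2}$. With this $\rho$, \eqref{e:lower} gives the lower bound.
\end{proof}

\section{Explicit decay rate under the ball conditions}

As in \cite{KSV}, an open set $D$ satisfies the \emph{interior and exterior ball conditions with radius $R$} if the following hold.
\begin{itemize}
\item[(i)] Each $x\in D$ with $\delta_D(x)<R$ has a nearest point $z_x\in\partial D$ for which the ball of radius $R$ centered at $z_x+R(x-z_x)/|x-z_x|$ lies in $D$.
\item[(ii)] $D$ is the interior of $\overline D$, and each $y\notin\overline D$ with ${\rm dist}(y,\partial D)<R$ has a nearest point $z_y\in\partial D$ for which the ball of radius $R$ centered at $z_y+R(y-z_y)/|y-z_y|$ lies in $D^c$.
\end{itemize}
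By (ii), every $z\in\partial D$ lies on the boundary of a ball of radius $R$ contained in $D^c$. Indeed, take $y_n\notin\overline D$ with $y_n\to z$, and pass to a convergent subsequence of the corresponding centers.

In view of Theorem \ref{t:fact}, it remains to estimate the mean exit time. We do this through
$$
T(U):=\int_Us_U(x)\,dx .
$$
By Lemma \ref{l:exit}(a), $T(B_3)\lesssim1$ and $T(B_{1/4})\gtrsim1$.

\begin{lemma}\label{l:var}
If $U\subset W$ are bounded open sets, then
\begin{equation}\label{e:var}
T(W)-T(U)\ge\int_{W\setminus\overline U}s_W(y)\Big(1+\int_Us_U(z)J(z-y)\,dz\Big)dy .
\end{equation}
Equality holds if $U$ is a ball or is empty.
\end{lemma}

\begin{proof}
By \eqref{e:markov},
$$
T(W)-T(U)=\int_{W\setminus U}s_W(y)\,dy+\int_U\E_x\big[s_W(X_{\tau_U})\big]\,dx .
$$
Discard the contributions of $y\in\partial U$ and of $X_{\tau_U}\in\partial U$. For a ball they are zero, by Lemma \ref{l:exit}(c). What remains is the right side of \eqref{e:var}, by \eqref{e:IW} and the identity
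$$
\int_UG_U[J(\cdot-y)](x)\,dx=\int_Us_U(z)J(z-y)\,dz ,
$$
which is \eqref{e:sym} with $g=1$.
\end{proof}

\begin{prop}\label{p:key}
\begin{itemize}
\item[(a)] Let $O\subset B_1$ be open and $x\in O$. If $O$ is disjoint from a ball $B(b,1)$ with $|x-b|=1+\delta$, then $s_O(x)\lesssim\sqrt{\Phi(\delta)}$.
\item[(b)] If $x\in B_1$ and $\delta=1-|x|$, then $s_{B_1}(x)\gtrsim\sqrt{\Phi(\delta)}$.
\end{itemize}
\end{prop}

\begin{proof}
For $\delta>1/8$ both claims follow from Lemma \ref{l:exit}(a). So let $0<\delta\le1/8$.

(a) For $1/2\le r\le1$ let $A_r:=\{y:r<|y|<3\}$. We claim that
\begin{equation}\label{e:incl}
s_{A_r}(y)\ge s_O(x)\qquad\text{if }r+\delta\le|y|\le1 .
\end{equation}
To see this, take an isometry which sends $x$ to $y$ and $b$ to $b':=y-(1+\delta)y/|y|$. Since $|b'|=1+\delta-|y|\le1-r$, the ball $B(b',1)$ contains $B_r$. The image of $O$ is open, misses $B(b',1)$ and lies in $B(y,2)\subset B_3$. Hence it lies in $A_r$, which proves \eqref{e:incl}.

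Let $1/2\le r\le1-4\delta$. Apply \eqref{e:var} with $W=A_r$ and $U=A_{r+2\delta}$, and keep only the points $y$ and $z$ in the shells
$$
r+\delta<|y|<r+2\delta,\qquad r+3\delta<|z|<r+4\delta .
$$
By \eqref{e:incl}, both $s_W(y)$ and $s_U(z)$ are at least $s_O(x)$. The first shell has volume $\gtrsim\delta$. For each $y$ in it, the second shell contains a ball of radius $\delta/2$ lying in $B(y,3\delta)$. Thus, by Lemma \ref{l:j},
$$
T(A_r)-T(A_{r+2\delta})\gtrsim s_O(x)^2\,\delta^{d+1}j(3\delta)\gtrsim\frac{\delta\,s_O(x)^2}{\Phi(\delta)} .
$$
Add these inequalities for $r=1/2+2k\delta$, $0\le k<\lfloor1/(8\delta)\rfloor$. There are at least $1/(16\delta)$ terms and the left side telescopes, so
$$
s_O(x)^2/\Phi(\delta)\lesssim T(A_{1/2})\le T(B_3)\lesssim1 .
$$

(b) Let $0\le r\le1/2-\delta$, and let $|y|=r+t$ with $0<t<\delta$. Put $b':=y-(1-\delta)y/|y|$. Then $|y-b'|=|x|$ and $|b'|=1-\delta-|y|<1-(r+\delta)$. Hence $B_{r+\delta}\subset B(b',1)$, and so
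$$
s_{B_{r+\delta}}(y)\le s_{B_1}(x).
$$
For $z\in B_r$, part (a) gives $s_{B_r}(z)\lesssim\sqrt{\Phi(r-|z|)}\le\sqrt{\Phi(|z-y|)}$. Since $|z-y|\ge t$, Lemma \ref{l:j} and \eqref{e:int} yield
$$
1+\int_{B_r}s_{B_r}(z)J(z-y)\,dz\lesssim1+\int_t^\infty\frac{d\rho}{\rho\sqrt{\Phi(\rho)}}\lesssim\frac1{\sqrt{\Phi(t)}} .
$$
We insert the last two displays into the equality case of \eqref{e:var} and use \eqref{e:int} again:
$$
T(B_{r+\delta})-T(B_r)\lesssim s_{B_1}(x)\int_0^\delta\frac{dt}{\sqrt{\Phi(t)}}\lesssim\frac{\delta\,s_{B_1}(x)}{\sqrt{\Phi(\delta)}} .
$$
Add these inequalities for $r=k\delta$, $0\le k<n:=\lfloor1/(2\delta)\rfloor$. Since $1/4\le n\delta\le1/2$,
$$
1\lesssim T(B_{1/4})\le T(B_{n\delta})\lesssim s_{B_1}(x)/\sqrt{\Phi(\delta)} .
$$
This proves (b).
\end{proof}

We can now prove both parts of \cite[Theorem 4.7]{KSV}.

\begin{thm}\label{t:main}
Assume {\bf (H1)} and {\bf (H2)}. There is $c=c(d,\alpha,\beta,\kappa)>0$ with the following properties. Let $D$ be an open set satisfying the interior and exterior ball conditions with radius $R>0$, and let $Q\in\partial D$ and $0<r\le R$.
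\begin{itemize}
\item[(a)] For all $x\in D\cap B(Q,r)$,
$$
\E_x\big[\tau_{D\cap B(Q,r)}\big]\le c\sqrt{\Phi(r)\,\Phi(\delta_D(x))} .
$$
\item[(b)] If $u:\R^d\to[0,\infty)$ is harmonic in $D\cap B(Q,r)$ and vanishes continuously on $D^c\cap B(Q,r)$, then
$$
u(x)\le c\,u(y)\sqrt{\frac{\phi(\delta_D(y)^{-2})}{\phi(\delta_D(x)^{-2})}}\qquad\text{for all }x,y\in D\cap B(Q,r/2).
$$
\end{itemize}
\end{thm}

\begin{proof}
By translation and scaling we may assume that $Q=0$, $r=1\le R$ and $\Phi(1)=1$. Put $O:=D\cap B_1$ and let $x\in O$. Then $\delta_D(x)\le|x|<R$, so the point $z_x$ in (i) is defined.

(a) Some ball of radius $1$ in $D^c$ has $z_x$ on its boundary, and its distance from $x$ is $\delta_D(x)$. Proposition \ref{p:key}(a) gives $s_O(x)\lesssim\sqrt{\Phi(\delta_D(x))}$.

(b) Let $|x|<1/2$. If $\delta_D(x)\ge1/4$, let $B:=B(x,1/4)$. Otherwise let $B$ be the ball of radius $1/4$ centered at $z_x+\frac14(x-z_x)/|x-z_x|$, which lies in $D$ by (i). In both cases
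$$
x\in B\subset D\cap B(x,1/2)\subset O,\qquad \delta_B(x)=\delta_D(x)\wedge\tfrac14\ge\tfrac12\delta_D(x).
$$
Proposition \ref{p:key}(b), scaled to radius $1/4$, gives $s_O(x)\ge s_B(x)\gtrsim\sqrt{\Phi(\delta_D(x))}$. Together with (a) and Theorem \ref{t:fact}, this shows that
$$
u(x)\asymp\Lambda(u)\sqrt{\Phi(\delta_D(x))},\qquad x\in D\cap B_{1/2}.
$$
Applying this estimate at $x$ and at $y$ proves (b).
\end{proof}

\begin{remark}
In \cite{KSV}, part (a) is stated for $r\le aR$ with some $a=a(\phi)\in(0,1)$, and with the renewal function $V$ written in place of $\sqrt\Phi$. Since $V(t)\asymp\sqrt{\Phi(t)}$ for all $t>0$ (see \cite[Proposition 2.4]{BGR}), that statement is contained in Theorem \ref{t:main}(a). This comparison only translates between the two notations and is not used in any proof above.
\end{remark}

\end{document}
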